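\documentclass{amsart}

\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UB}{\mathbb{B}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\KE}{K\"ahler-Einstein }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A short proof of a characterization of the unit ball]{A short proof of the characterization of the unit ball by a K\"ahler-Einstein potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Choi, Lee and Seo proved that the universal covering of a compact K\"ahler-Einstein manifold of negative Ricci curvature is the unit ball when the metric has a global potential whose gradient length is the least possible constant. We will deduce this from the second Bianchi identity, applied at one point where the curvature is farthest from that of the ball. As an application, we will shorten the proof of their extension of the Wong-Rosay theorem.
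\end{abstract}

\maketitle

\section{Introduction}

Among the universal coverings of compact K\"ahler manifolds with ample canonical bundle, the unit ball is the only one whose \KE metric has constant holomorphic sectional curvature. It is natural to ask for conditions which detect the ball without mentioning the full curvature tensor, and potential functions provide one. Kai-Ohsawa~\cite{KO} found that the Bergman metric of every bounded homogeneous domain has a global potential $\varphi$ with constant gradient length. For an $n$-dimensional \KE metric $\omega$ with Ricci curvature $-\cK<0$, Choi-Lee-Seo~\cite{CLS} showed that such a constant must satisfy $\norm{d\varphi}_\omega^2\geq 2(n+1)/\cK$, and that equality singles out the ball. The purpose of this paper is to give a short proof of the latter result.

\begin{theorem}[Theorem~1.1 in \cite{CLS}]\label{thm:main1}
Let $\omega$ be a complete \KE metric with Ricci curvature $-\cK<0$ on a simply connected complex manifold $X^n$ covering a compact complex manifold. If $\omega=\im\partial\bar\partial\varphi$ for a smooth function $\varphi:X\to\RR$ with
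\begin{equation*}
\norm{d\varphi}_\omega^2\equiv\frac{2(n+1)}{\cK}\;,
\end{equation*}
then $X$ is biholomorphic to $\UB^n=\set{z\in\CC^n:\norm{z}<1}$.
\end{theorem}

The proof in \cite{CLS} starts from a complete holomorphic vector field constructed by Choi-Lee~\cite{CL}. It uses the Nadel-Frankel splitting theorem (\cite{Nadel,Frankel}) to show that $X$ is a bounded symmetric domain, and then excludes the domains other than the ball by means of their classification and the theorem of Kai-Ohsawa.

A second proof can be extracted from earlier work in spectral geometry, and it is the closest to ours. The hypothesis determines the Hessian of $\varphi$, which after rescaling is that of a Busemann function of the complex hyperbolic space. In the proof of Theorem~1.1 in \cite{LW}, Li-Wang showed that such a function on a complete K\"ahler manifold of bounded curvature forces the holomorphic sectional curvature to be constant. Munteanu~\cite{Munteanu} applied their argument to universal coverings of compact manifolds with maximal bottom of spectrum, a class which includes the manifolds of Theorem~\ref{thm:main1}. Li and Wang split the manifold along the gradient flow, solve the Jacobi equation to describe the metrics of the level sets, and compute the curvature by moving frames, one type of component at a time. After several pages, each component turns out to differ from its model value by a multiple of an exponential function of the flow time, and boundedness makes these differences vanish.

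We shall replace that argument by a single differentiation. Let $T$ be the difference between the curvature tensor of $\omega$ and the model tensor of the ball. The gradient of $\varphi$ annihilates $T$. Differentiating this relation and using the second Bianchi identity, we find that $T$ vanishes at every critical point of $\norm{T}_\omega^2$ (Proposition~\ref{prop:key}). A compact quotient provides a maximum point of $\norm{T}_\omega^2$, so $T\equiv0$. No flow, splitting or level set appears. Apart from the basic identities of the curvature tensor, we use only the uniqueness of the complete \KE metric and the classification of complex space forms.

Two ingredients of the computation have earlier sources. Its first step, which determines the Hessian, is equivalent to the holomorphicity of the vector field of Choi-Lee (Theorem~3.2 in \cite{CL}); we include a proof. Differentiating a vector field in the kernel of a curvature-like tensor and applying the Bianchi identity is a standard device in the theory of curvature nullity (see \cite{Gray,Rosenthal,Maltz}). Our contribution is to observe that this device, used at a maximum point, gives the whole theorem. The resulting identity \eqref{eqn:key} is the infinitesimal form of the exponential law of Li-Wang.

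\medskip

Since the potential is needed only near one point, the same computation gives the extension of the Wong-Rosay theorem (\cite{Wong,Rosay}) obtained in \cite{CLS}. Following that paper, we call an open set $U\subset X$ a \emph{localizing neighborhood} of a sequence $\set{f_j}\subset\Aut(X)$ if each compact subset of $X$ is mapped into $U$ by all but finitely many $f_j$.

\begin{theorem}[Theorem~1.2 in \cite{CLS}]\label{thm:main2}
Let $\omega$ be a complete \KE metric with Ricci curvature $-\cK<0$ on a complex manifold $X^n$, and let $\Gamma\subset\Aut(X)$ be a discrete, torsion-free subgroup with compact quotient. Assume that
\begin{enumerate}
\item $U$ is a localizing neighborhood of some sequence $\set{f_j}\subset\Gamma$;
\item $\omega$ has a potential $\varphi$ on $U$ such that $\norm{d\varphi}_\omega$ is bounded and
\begin{equation*}
\norm{d\varphi}_\omega^2(f_j(x))\to\frac{2(n+1)}{\cK}\quad\text{as $j\to\infty$, for every $x\in X$.}
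\end{equation*}
\end{enumerate}
Then $\UB^n$ is the universal covering of $X$. When $U$ is simply connected, $X$ itself is biholomorphic to $\UB^n$.
\end{theorem}

Section~\ref{sec:curvature} fixes the notation and contains the local computation. Both theorems are deduced from it in Section~\ref{sec:proofs}.

\section{The curvature of a \KE metric along the gradient of a potential}\label{sec:curvature}

All manifolds are connected. Multiplying both $\omega$ and $\varphi$ by $\cK/(n+1)$, we may and do assume from now on that
\begin{equation*}
\Ric(\omega)=-(n+1)\omega\;.
\end{equation*}
The constant $2(n+1)/\cK$ in both theorems then becomes $2$.

In local coordinates we write $\omega=\im g_{\alpha\bar\beta}dz^\alpha\wedge dz^{\bar\beta}$. Repeated indices are summed, indices are raised by the metric, and indices after a semicolon denote covariant derivatives, taken from left to right. For a potential $\varphi$ we have $\varphi_{\alpha;\bar\beta}=g_{\alpha\bar\beta}$ and $\norm{d\varphi}_\omega^2=2\varphi_\alpha\varphi^\alpha$. In particular,
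\begin{equation}\label{eqn:potential}
\varphi^{\alpha}{}_{;\gamma}=\delta^\alpha_\gamma\;,\qquad
\varphi^{\bar\nu}{}_{;\bar\beta}=\delta^{\bar\nu}_{\bar\beta}\;.
\end{equation}

\subsection{The deviation from the curvature of the ball}
We choose the sign of the curvature tensor so that $g^{\gamma\bar\delta}R_{\alpha\bar\beta\gamma\bar\delta}$ is the Ricci tensor. The Ricci identity for a $(1,0)$-form $\theta$ then reads
\begin{equation}\label{eqn:Ricci}
\theta_{\alpha;\gamma\bar\delta}-\theta_{\alpha;\bar\delta\gamma}
=R_{\alpha\bar\beta\gamma\bar\delta}\,\theta^{\bar\beta}\;.
\end{equation}
Let us put
\begin{equation*}
T_{\alpha\bar\beta\gamma\bar\delta}
=R_{\alpha\bar\beta\gamma\bar\delta}
+g_{\alpha\bar\beta}g_{\gamma\bar\delta}
+g_{\alpha\bar\delta}g_{\gamma\bar\beta}\;.
\end{equation*}
If $T\equiv0$, then $\omega$ has constant negative holomorphic sectional curvature. In general, $T$ satisfies
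\begin{equation}\label{eqn:T}
g^{\gamma\bar\delta}T_{\alpha\bar\beta\gamma\bar\delta}=0\;,\qquad
T_{\alpha\bar\nu\gamma\bar\delta;\bar\beta}=T_{\alpha\bar\beta\gamma\bar\delta;\bar\nu}\;,\qquad
\overline{T_{\alpha\bar\beta\gamma\bar\delta}}=T_{\beta\bar\alpha\delta\bar\gamma}\;.
\end{equation}
These are the Einstein condition, the second Bianchi identity and the reality of the curvature tensor, respectively.

\subsection{Potentials with minimal constant gradient length}

\begin{proposition}\label{prop:key}
Let $\varphi$ be a potential of $\omega$ on an open set, with $\varphi_\alpha\varphi^\alpha\equiv1$. Then on this set
\begin{equation}\label{eqn:key}
\varphi^{\bar\nu}\frac{\partial}{\partial z^{\bar\nu}}\norm{T}_\omega^2=-2\norm{T}_\omega^2\;.
\end{equation}
In particular, $T$ vanishes at each critical point of $\norm{T}_\omega^2$ in the domain of $\varphi$.
\end{proposition}

\begin{proof}
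Set $S_{\alpha\gamma}=\varphi_{\alpha;\gamma}+\varphi_\alpha\varphi_\gamma$. Since $\varphi_{\alpha;\bar\delta}=g_{\alpha\bar\delta}$ is parallel, \eqref{eqn:Ricci} gives
\begin{equation}\label{eqn:dS}
S_{\alpha\gamma;\bar\delta}
=R_{\alpha\bar\beta\gamma\bar\delta}\,\varphi^{\bar\beta}
+g_{\alpha\bar\delta}\varphi_\gamma+\varphi_\alpha g_{\gamma\bar\delta}
=T_{\alpha\bar\beta\gamma\bar\delta}\,\varphi^{\bar\beta}\;.
\end{equation}

We first show that $S=0$. By \eqref{eqn:potential} and $\varphi_\alpha\varphi^\alpha\equiv1$,
\begin{equation*}
0=(\varphi_\alpha\varphi^\alpha)_{;\gamma}
=\varphi_{\alpha;\gamma}\varphi^\alpha+\varphi_\gamma
=S_{\alpha\gamma}\varphi^\alpha\;.
\end{equation*}
We take the divergence of this equation. As $g^{\gamma\bar\delta}S_{\alpha\gamma;\bar\delta}=0$ by \eqref{eqn:dS} and \eqref{eqn:T}, we obtain
\begin{equation*}
0=g^{\gamma\bar\delta}\paren{S_{\alpha\gamma}\varphi^\alpha}_{;\bar\delta}
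=S_{\alpha\gamma}\varphi^{\alpha;\gamma}
=S_{\alpha\gamma}\paren{S^{\alpha\gamma}-\varphi^\alpha\varphi^\gamma}
=\norm{S}_\omega^2\;.
\end{equation*}

Now \eqref{eqn:dS} says that $T_{\alpha\bar\nu\gamma\bar\delta}\,\varphi^{\bar\nu}=0$. Differentiating once more and using \eqref{eqn:potential} and the Bianchi identity in \eqref{eqn:T}, we get
\begin{equation*}
0=\paren{T_{\alpha\bar\nu\gamma\bar\delta}\,\varphi^{\bar\nu}}_{;\bar\beta}
=\varphi^{\bar\nu}\,T_{\alpha\bar\beta\gamma\bar\delta;\bar\nu}
+T_{\alpha\bar\beta\gamma\bar\delta}\;,
\end{equation*}
that is, $\varphi^{\bar\nu}\nabla_{\bar\nu}T=-T$. By the last identity in \eqref{eqn:T}, $\norm{T}_\omega^2$ is a contraction of $T\otimes T$, namely $\sum T_{\alpha\bar\beta\gamma\bar\delta}T_{\beta\bar\alpha\delta\bar\gamma}$ in a unitary frame. Hence \eqref{eqn:key} follows from the Leibniz rule.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

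We will use the following two classical facts, both of which are also available to the earlier proofs.
\begin{enumerate}
\item[(A)] A complex manifold carries at most one complete \KE metric with a given negative Ricci curvature (a consequence of Yau's Schwarz lemma \cite{Yau}; see also \cite{CY}). Hence every automorphism of $X$ preserves $\omega$, and so preserves the function $\norm{T}_\omega^2$.
\item[(B)] A simply connected, complete K\"ahler manifold of dimension $n$ with constant negative holomorphic sectional curvature is biholomorphic to $\UB^n$ (Theorem~7.9 in Chapter~IX of \cite{KN}).
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main1}}
By (A), the function $\norm{T}_\omega^2$ is invariant under the deck transformations. It therefore descends to the compact quotient, and attains its maximum at some point $x_0\in X$. Proposition~\ref{prop:key} gives $T(x_0)=0$. Thus $T\equiv0$, and $X$ is biholomorphic to $\UB^n$ by (B). \qed

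\begin{remark}
As in \cite{LW}, bounded curvature can replace the compact quotient. The real vector field $\mathrm{Re}\paren{\varphi^\alpha\partial/\partial z^\alpha}$ has constant length, so its integral curves $c$ are defined on all of $\RR$. The real part of \eqref{eqn:key} gives $\norm{T}_\omega^2(c(t))=e^{-2t}\norm{T}_\omega^2(c(0))$, which stays bounded as $t\to-\infty$ only if $T(c(0))=0$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main2}}
Since $\Gamma\backslash X$ is compact, $\norm{T}_\omega^2$ again attains its maximum at a point $x_0\in X$. We use the potential rescaling of \cite{Lee,CLS}, but only on one small coordinate ball $B$ centered at $x_0$, with compact closure in its chart.

After discarding finitely many terms, we have $f_j(\overline B)\subset U$ for all $j\geq1$. By (A), each
\begin{equation*}
\varphi_j=\varphi\circ f_j-\varphi(f_j(x_0))
\end{equation*}
is a potential of $\omega$ on $B$ with $\norm{d\varphi_j}_\omega=\norm{d\varphi}_\omega\circ f_j$. The functions $\varphi_j-\varphi_1$ are pluriharmonic, vanish at $x_0$ and have uniformly bounded gradients. They are thus uniformly bounded harmonic functions on $B$, and a subsequence converges locally uniformly, with all derivatives, to a pluriharmonic function $h$. Then $\varphi_1+h$ is a potential of $\omega$ on $B$, and condition (2) gives $\norm{d(\varphi_1+h)}_\omega^2\equiv2$. By Proposition~\ref{prop:key}, $T(x_0)=0$. Hence $T\equiv0$, and (B) shows that the universal covering of $X$ is $\UB^n$.

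Finally, suppose that $U$ is simply connected; here we follow Wong~\cite{Wong}. Any loop in $X$ is carried into $U$ by some $f_j$, and its image is null-homotopic there. Since $f_j$ is a homeomorphism of $X$, the loop itself is null-homotopic. So $X$ is simply connected and is biholomorphic to $\UB^n$. \qed

\end{document}
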